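\documentclass[a4paper,UKenglish]{lipics-v2021}
\nolinenumbers
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\Opt}{\texttt{Opt}}
\newcommand{\Sdp}{\texttt{Sdp}}
\newcommand{\Val}{\texttt{Val}}
\newcommand{\KR}{K_{\mathbb{R}}}
\newcommand{\tb}{\overline{\vartheta}}
\newcommand{\cv}{\chi_{\mathrm{vec}}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Signed MAX CUT and the Grothendieck Constant of Graphs with Large Lov\'asz Number}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{The Grothendieck Constant of Graphs with Large Lov\'asz Number}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Semidefinite programming}
\keywords{Grothendieck Constant, Maximum Cut, Lov\'asz Number, Vector Coloring}

\begin{document}
\maketitle

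\begin{abstract}
Let $G$ be a graph whose edges may receive arbitrary real weights. Its Grothendieck constant $K(G)$ is the largest factor by which the semidefinite relaxation of \textsc{Max Cut} can overestimate the advantage of the best cut over a random cut. Alon, Makarychev, Makarychev and Naor proved that $K(G)=O(\log\tb(G))$, where $\tb(G)$ is the Lov\'asz number of the complement of $G$. This bound is tight for perfect graphs and for random graphs. In this paper we show that it is not tight in general, and that a large Lov\'asz number does not force a large Grothendieck constant at all. More precisely, the infimum of $K(G)$ over graphs with $\tb(G)\ge t$ tends, as $t\to\infty$, to the classical real Grothendieck constant $\KR<1.783$.

We also show that the answer changes when $\tb$ is replaced by the vector chromatic number $\cv$. Every graph satisfies $K(G)=\Omega(\sqrt{\log\cv(G)})$, and the square root is optimal. Finally, there are graphs with $\cv(G)\le8$ and arbitrarily large $K(G)$. The proofs use the fact that a weight matrix of the form $\bR^T\bR$ turns the cut objective into a sum of squared discrepancies. We apply it to representation matrices $\bR$ with signed entries.
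\end{abstract}

\section{Introduction}

Consider a finite simple graph $G=(V,E)$ with real edge weights $w_{uv}$, and a 2-coloring $x\in\{\pm1\}^V$. For the weights $-w$, the cut defined by $x$ exceeds the expected weight of a random cut by $\frac12\sum_{uv\in E}w_{uv}x_ux_v$. When weights of both signs are allowed, this advantage is the natural objective.

\begin{definition}[\textsc{Signed Max Cut}]
For vectors $y=(y_u)_{u\in V}$ in a Euclidean space, let $\Val(w,y)=\sum_{uv\in E}w_{uv}\ip{y_u}{y_v}$. The problem is to find $\Opt(w)=\max_{x\in\{\pm1\}^V}\Val(w,x)$. Its semidefinite relaxation $\Sdp(w)$ is the maximum of $\Val(w,y)$ over unit vectors of any dimension.
\end{definition}

The problem arises in correlation clustering and in the computation of ground states of spin glasses \cite{CW04,KN12}. The accuracy of the relaxation depends on the underlying graph. Alon, Makarychev, Makarychev and Naor \cite{AMMN06} introduced a parameter that measures it.

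\begin{definition}[Grothendieck constant of a graph]
$K(G)$ is the least $K$ such that $\Sdp(w)\le K\cdot\Opt(w)$ for every $w:E\to\mathbb{R}$.
\end{definition}

The supremum of $K(G)$ over bipartite graphs is the classical Grothendieck constant $\KR$, which is less than $1.783$ \cite{K79}. For the complete graph on $n$ vertices, the upper bound $O(\log n)$ was proved in \cite{NRT99,M01,CW04}. Kashin and Szarek \cite{KS03} gave the lower bound $\Omega(\sqrt{\log n})$, which was raised to $\Omega(\log n)$ in \cite{AMMN06}; see also \cite{KO09}. Bounds for general graphs involve two relaxations of the chromatic number \cite{KMS98}.

\begin{definition}[Vector colorings]
The vector chromatic number $\cv(G)$ is the least $t\ge2$ for which there are unit vectors with $\ip{y_u}{y_v}\le-1/(t-1)$ on every edge. If equality is required on every edge, the least such $t$ is $\tb(G)$, the Lov\'asz number of the complement of $G$.
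\end{definition}

Writing $\omega(G)$ for the clique number, the main theorem of \cite{AMMN06} states that
\begin{equation}\label{eq:ammn}
c\log\omega(G)\le K(G)\le C\log\tb(G)
\end{equation}
for absolute constants $c,C>0$. The two sides have the same order for perfect graphs. Alon and Berger \cite{AB08} showed that $K(G_{n,1/2})=\Theta(\log n)$ with high probability, and obtained a similar estimate for regular graphs whose nontrivial eigenvalues are all small in absolute value. Thus for random graphs the upper bound gives the right order and the lower bound does not. Sharper upper bounds in terms of $\tb$ appear in \cite{BOV14}, and exact values for some graph classes in \cite{LV11}. For unweighted cuts, $\cv$ controls the advantage over a random cut from below \cite{BJS24,J26}.

These results leave open whether $K(G)=\Theta(\log\tb(G))$ for every graph. They also leave open the weaker question of whether a family of graphs satisfies a Grothendieck inequality only when its Lov\'asz numbers are bounded. To our knowledge neither question has been answered. We answer both in the negative.

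Gram matrices, which we use throughout, also appear in the analysis of \textsc{Max Cut} in weighted intersection graphs by Nikoletseas, Raptopoulos and Spirakis \cite{NRS21}. There the weight matrix is $\bR^T\bR$, where $\bR$ records which labels each vertex holds, and the weight of a cut is a constant minus $\frac14\|\bR x\|^2$. Such matrices have two standard properties that do not depend on $\bR$ being a 0/1 matrix. First, the quadratic form is never negative, even on vectors, which obstructs vector colorings. Second, the form can be small only if the discrepancy $\bR x$ is small. We use the first property in our constructions and the second in our lower bound.

\subsection{Our Contribution}

Our main result is Theorem \ref{thm:main}: for every $\epsilon>0$ there are graphs with $K(G)\le\KR+\epsilon$ and arbitrarily large $\tb(G)$. The constant cannot be improved, by Theorem \ref{thm:KRlower}. Together, the two theorems give
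\begin{equation}\label{eq:limit}
\lim_{t\to\infty}\ \inf\{K(G):\tb(G)\ge t\}=\KR .
\end{equation}
In the construction, each vertex holds a long word of labels, and the labels at the two ends of an edge follow a joint distribution $P_\theta$. The parameter $\theta$ ranges over a short interval, and the labels provide a rounding procedure that is equally good for all $\theta$. At $\theta=1$, far outside this interval, $P_\theta$ need not be a distribution, but it has the form $\bR^T\bR$. If a vector coloring has the same inner product on all edges, then by analytic continuation its value is almost unchanged at $\theta=1$. There it is a sum of squares, so it cannot be noticeably negative.

We then determine what a large vector chromatic number forces. Theorems \ref{thm:sqrtlower} and \ref{thm:sqrtupper} give
\begin{equation}\label{eq:sqrt}
\inf\{K(G):\cv(G)\ge t\}=\Theta\big(\sqrt{\log t}\big).
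\end{equation}
In particular, a $d$-regular graph has $K(G)=\Omega\big(\sqrt{\log(1+d/|\lambda_{\min}|)}\big)$, with no assumption on its cliques or its second eigenvalue. Finally, Theorem \ref{thm:smallcv} shows that $\tb$ cannot be replaced by $\cv$ in the upper bound of (\ref{eq:ammn}). Hence neither parameter characterizes the families with bounded Grothendieck constant.

Several ingredients come from earlier work. Truncated Gaussian projections are used for rounding in \cite{CW04,AMMN06}. Dimension reduction and product spaces are used to study $\KR$ in \cite{RS09}, and sampling a finite graph from a distribution on edges is familiar from \cite{FS02}. Our lower bounds spread a small hard instance over a larger graph, as in \cite{AB08}. The instance in Theorem \ref{thm:sqrtlower} rewards the linear part of a function and penalizes the rest, as in \cite{AMMN06,KO09}. The proofs of three technical lemmas are given in the Appendix.

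\section{Notation and preliminary results}

All graphs have at least one edge. We write $|\cdot|$ for the Euclidean norm. For a probability distribution $\pi$ on a finite set, $\ip{f}{g}_\pi$ and $\|f\|_\pi$ are the inner product and norm of $L^2(\pi)$, also for vector-valued functions. Since $\Val(w,y)$ is affine in each $y_u$, the values $\Opt(w)$ and $\Sdp(w)$ do not change if we allow $x_u\in[-1,1]$ and $|y_u|\le1$.

We begin with the two properties of Gram matrices mentioned above.

\begin{lemma}\label{lem:gram}
\begin{description}
\item[(a)] If $W=\bR^T\bR$ for a real matrix $\bR$, then $\sum_{a,a'}W^{\otimes m}(a,a')\ip{Y(a)}{Y(a')}\ge0$ for every $m\ge1$ and all real vectors $Y(a)$.
\item[(b)] If $A$ is self-adjoint on $L^2(\pi)$ with spectrum in $[-\epsilon,1]$, where $0\le\epsilon\le1$, then $\|Af\|_\pi^2\le\ip{f}{Af}_\pi+2\epsilon\|f\|_\pi^2$ for every $f$.
\end{description}
\end{lemma}
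\begin{proof}
The sum in (a) equals $\sum_\ell\big|\sum_a\bR^{\otimes m}(\ell,a)Y(a)\big|^2$. For (b), write $A+\epsilon I=\bR^*\bR$, so that $\|\bR\|^2\le1+\epsilon$. Then
\[
\|(A+\epsilon I)f\|_\pi^2\le(1+\epsilon)\|\bR f\|_\pi^2=(1+\epsilon)\big(\ip{f}{Af}_\pi+\epsilon\|f\|_\pi^2\big).
\]
Expanding gives $\|Af\|_\pi^2\le(1-\epsilon)\ip{f}{Af}_\pi+\epsilon\|f\|_\pi^2$. It remains to use $\ip{f}{Af}_\pi\ge-\epsilon\|f\|_\pi^2$.
\end{proof}

In a graph of small degree, small errors on individual edges are harmless.

\begin{lemma}\label{lem:degree}
Every matching $F\subseteq E$ satisfies $\sum_{e\in F}|w_e|\le\Opt(w)$. If $G$ has maximum degree at most $\Delta$, then $\sum_{e\in E}|w_e|\le2\Delta\cdot\Opt(w)$.
\end{lemma}
\begin{proof}
Choose $x\in\{\pm1\}^V$ uniformly subject to $w_{uv}x_ux_v=|w_{uv}|$ for all $uv\in F$. Every other edge contributes $0$ in expectation. For the second claim, split $E$ greedily into at most $2\Delta$ matchings.
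\end{proof}

We also need a standard estimate for Lagrange interpolation (see Appendix \ref{app:extra} for the proof).

\begin{lemma}\label{lem:extra}
Let $0<\rho\le1$ and $L\ge1$. Let $\theta_0<\dots<\theta_L$ be equally spaced points of $[-\rho/5,\rho/5]$ with $\theta_L-\theta_0=\eta$, and let $z\in\mathbb{C}$ satisfy $|z|\le\rho/5$. There are coefficients $c_0,\dots,c_L$, real if $z$ is real, such that $\sum_l|c_l|\le(2e/\eta)^L$ and
\[
\Big|\psi(z)-\sum_{l=0}^Lc_l\psi(\theta_l)\Big|\le2^{-L}
\]
for every polynomial $\psi$ with $|\psi|\le1$ on the disc $\{|\zeta|\le\rho\}$.
\end{lemma}

\subsection{Results quoted from the literature}

Besides (\ref{eq:ammn}) and standard tail bounds, we use the following facts.

\begin{description}
\item[(F1)] \emph{Grothendieck's inequality} \cite{K79,KN12}. For every real matrix $B$ and all vectors $p_i,q_j$ of norm at most $1$, we have $\sum B_{ij}\ip{p_i}{q_j}\le\KR\max\sum B_{ij}x_ix'_j$, where the maximum is over signs $x_i,x'_j$. Here $\KR$ is the least constant with this property, and $1\le\KR<2$.
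\item[(F2)] \emph{Vector colorings} \cite{KMS98,G00}. We have $\cv(G)\le\tb(G)\le\chi(G)$. Moreover, $\cv(G)$ is the maximum of $1+\lambda_{\max}(W)/|\lambda_{\min}(W)|$ over nonzero symmetric matrices $W$ with nonnegative entries that are supported on the edges of $G$.
\item[(F3)] \emph{Symmetrization and contraction} \cite[Chapter 11]{BLM13}. Let $\varepsilon_u$ be independent uniform signs. For independent bounded processes $(X_{u,f})_f$, one for each $u$ and independent of the signs, $\E\sup_f\sum_u(X_{u,f}-\E X_{u,f})\le2\E\sup_f\sum_u\varepsilon_uX_{u,f}$. For a bounded set $T\subseteq\mathbb{R}^V$, $\E\sup_{t\in T}\sum_u\varepsilon_u|t_u|\le\E\sup_{t\in T}\sum_u\varepsilon_ut_u$.
\item[(F4)] \emph{The two-constants theorem} \cite{R95}. Let ${\cal D}\subset\mathbb{C}$ be a bounded convex domain, ${\cal D}_0\subset{\cal D}$ a closed disc of positive radius, and $z\in{\cal D}$. There is $\gamma>0$ such that every holomorphic $\psi$ with $|\psi|\le1$ on ${\cal D}$ satisfies $|\psi(z)|\le(\max_{{\cal D}_0}|\psi|)^\gamma$.
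\end{description}

\section{Lower bounds on the Grothendieck constant}\label{sec:lower}

In this section we choose the weights at random and use the inequality $K(G)\ge\E[\Sdp(w)]/\E[\Opt(w)]$.

Let $\mu$ be a symmetric probability distribution on ordered pairs of adjacent vertices, with marginal $\pi$. We ignore vertices with $\pi_u=0$. The operator $(Af)(u)=\sum_vA(u,v)f(v)$, where $A(u,v)=\mu(u,v)/\pi_u$, is self-adjoint on $L^2(\pi)$. Each vertex $u$ independently receives a uniformly random \emph{type} $\tau_u$ from a set ${\cal T}$ of size $M$. Define
\begin{gather*}
\sigma^2=\sum_{u,v}\pi_uA(u,v)^2,\qquad D_u(\tau)=M\sum_vA(u,v)\mathbf{1}[\tau_v=\tau],\\
D=\sum_u\pi_u\max_{\tau\in{\cal T}}|D_u(\tau)-1|.
\end{gather*}
An optimal coloring may depend on all the types. The next lemma controls this dependence when $\sigma$ is small (see Appendix \ref{app:types} for the proof).

\begin{lemma}\label{lem:types}
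We have $\E D\le M\sigma$. Moreover, let $b_u:{\cal T}\to\mathbb{R}^r$ be fixed maps with $|b_u(\tau)|\le\beta$, and let
\[
Z=\sup_{f}\sum_u\pi_u\Big(|\ip{b_u(\tau_u)}{Af(u)}|-\frac1M\sum_{\tau\in{\cal T}}|\ip{b_u(\tau)}{Af(u)}|\Big),
\]
where the supremum is over all $f:V\to\mathbb{R}^r$ with $\|f\|_\pi\le1$. Then $\E Z\le2\beta\sigma$.
\end{lemma}

\begin{theorem}\label{thm:sqrtlower}
If $\cv(G)\ge800^k+1$ for a positive integer $k$, then $K(G)\ge\sqrt{k}/8$. Consequently, $K(G)=\Omega(\sqrt{\log\cv(G)})$ for every graph $G$.
\end{theorem}
\begin{proof}
Put $\epsilon=1/(\cv(G)-1)$. Take an optimal matrix $W$ in (F2) and a nonnegative unit eigenvector $z$ for $\lambda_{\max}(W)$. Set $\mu(u,v)=z_uW_{uv}z_v/\lambda_{\max}(W)$. Then $\pi_u=z_u^2$, and $A$ is similar to a principal submatrix of $W/\lambda_{\max}(W)$. Hence its spectrum lies in $[-\epsilon,1]$. Since $G$ has no loops, Lemma \ref{lem:gram}(b) applied to the indicators of single vertices gives
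\[
\sigma^2=\sum_v\|A\mathbf{1}_v\|_\pi^2\le2\epsilon .
\]

To define ${\cal T}$, take a $\frac12$-net of the unit sphere of $\mathbb{R}^k$ with at most $5^k$ points, and close it under sign changes and cyclic shifts of the coordinates. Then $k\le M\le20^k$, and therefore
\begin{equation}\label{eq:small}
\sigma^2\le2\epsilon\le\frac{1}{kM^2}.
\end{equation}
By symmetry, the functions $\phi_j(\tau)=\sqrt{k}\,\tau^{(j)}$, $j\le k$, given by the scaled coordinates, are orthonormal for the uniform distribution on ${\cal T}$. Extend them to an orthonormal basis $\phi_1,\dots,\phi_M$, so that $\sum_j\phi_j(\tau)\phi_j(\tau')=M\mathbf{1}[\tau=\tau']$. Define
\[
w_{uv}=2\mu(u,v)\Big(\sum_{j\le k}\phi_j(\tau_u)\phi_j(\tau_v)-M\sum_{j>k}\phi_j(\tau_u)\phi_j(\tau_v)\Big).
\]
The unit vectors $y_u=\tau_u$ satisfy $\ip{y_u}{y_v}=\frac1k\sum_{j\le k}\phi_j(\tau_u)\phi_j(\tau_v)$. Adjacent vertices have independent types, so orthonormality gives $\E[\Sdp(w)]\ge\E[\Val(w,y)]=1$.

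Now fix the types and any $x\in\{\pm1\}^V$. Put $f_j(u)=x_u\phi_j(\tau_u)$ and $g_j=Af_j$. Write $g=(g_1,\dots,g_k)$ and $r(u)=(\sum_{j>k}g_j(u)^2)^{1/2}$. We have
\[
\Val(w,x)=\sum_{j\le k}\ip{f_j}{Af_j}_\pi-M\sum_{j>k}\ip{f_j}{Af_j}_\pi .
\]
The first sum is at most $\sum_u\pi_u|\ip{\sqrt k\tau_u}{g(u)}|$. Let $Z$ be as in Lemma \ref{lem:types} with $b_u(\tau)=\sqrt k\tau$ and $\beta=\sqrt k$. The function $(f_1,\dots,f_k)$ has norm $\sqrt k$, and the average of $|\ip{\sqrt k\tau}{g(u)}|$ over $\tau\in{\cal T}$ is at most $|g(u)|$. So the first sum is at most $\sum_u\pi_u|g(u)|+\sqrt kZ$. Since $\sum_j\|f_j\|_\pi^2=M$, Lemma \ref{lem:gram}(b) shows that the second sum is at least $\|r\|_\pi^2-2\epsilon M$.

It remains to bound $|g(u)|$. For each $\tau\in{\cal T}$,
\[
\sum_{j\le M}g_j(u)\phi_j(\tau)=M\sum_vA(u,v)x_v\mathbf{1}[\tau_v=\tau]\le D_u(\tau).
\]
The terms with $j>k$ contribute at most $\sqrt M\,r(u)$ in absolute value. Choosing $\tau$ with $\ip{\tau}{g(u)}\ge|g(u)|/2$, we get $\frac{\sqrt k}{2}|g(u)|\le\max_\tau D_u(\tau)+\sqrt M\,r(u)$. Altogether,
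\begin{align*}
\Val(w,x)&\le\frac{2}{\sqrt k}(1+D)+\Big(\frac{2\sqrt M}{\sqrt k}\|r\|_\pi-M\|r\|_\pi^2\Big)+\sqrt kZ+2\epsilon M^2\\
&\le\frac{2}{\sqrt k}(1+D)+\frac1k+\sqrt kZ+2\epsilon M^2 .
\end{align*}
The last expression does not depend on $x$. By Lemma \ref{lem:types} and (\ref{eq:small}),
\[
\E[\Opt(w)]\le\frac{2}{\sqrt k}(1+M\sigma)+\frac1k+2k\sigma+\frac1k\le\frac{8}{\sqrt k}.
\]
This proves the first claim. The second follows because $K(G)\ge1$ always holds.
\end{proof}

\subsection{A lower bound for large Lov\'asz number}

The matrices that certify a large Lov\'asz number may have negative entries, so they do not define an averaging operator. We use instead that a large Lov\'asz number forces a bipartite subgraph of large minimum degree. Theorem \ref{thm:main} will show that nothing is lost in this way.

\begin{theorem}\label{thm:KRlower}
For every $\epsilon>0$ there is $t$ such that $\tb(G)\ge t$ implies $K(G)\ge\KR-\epsilon$.
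\end{theorem}
\begin{proof}
By (F1), there are an $M\times M$ matrix $B$ and unit vectors $p_i,q_j$ with
\[
\frac1{M^2}\sum_{i,j}B_{ij}\ip{p_i}{q_j}\ge\KR-\frac\epsilon2,\qquad
\max_{x,x'\in[-1,1]^M}\frac1{M^2}\sum_{i,j}B_{ij}x_ix'_j=1 .
\]
Let $B_i$ be the $i$-th row of $B$, and let $\beta=\max_i|B_i|$. Since $\chi(G)\ge t$, some subgraph of $G$ has minimum degree at least $t-1$. A maximum cut of this subgraph is a bipartite graph $H$, with sides $U$ and $U'$, of minimum degree at least $(t-1)/2$. Let $\mu$ be uniform on the ordered adjacent pairs of $H$. Then $\pi(U)=\frac12$ and $\sigma^2\le2/(t-1)$.

Take ${\cal T}=\{1,\dots,M\}$. Give each edge $uv$ of $H$, with $u\in U$, the weight $B_{\tau_u\tau_v}/|E(H)|$, and give all other edges weight $0$. The vectors $p_{\tau_u}$ on $U$ and $q_{\tau_v}$ on $U'$ show that $\E[\Sdp(w)]\ge\KR-\epsilon/2$.

For $x\in\{\pm1\}^V$, let $f(v)\in\mathbb{R}^M$ be $x_v$ times the $\tau_v$-th standard basis vector. Then $\|f\|_\pi=1$ and
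\[
\Val(w,x)=2\sum_{u\in U}\pi_ux_u\ip{B_{\tau_u}}{Af(u)} .
\]
The $j$-th coordinate of $Af(u)$ has absolute value at most $D_u(j)/M$. By the normalization of $B$, this implies $\frac1M\sum_i|\ip{B_i}{Af(u)}|\le\max_jD_u(j)$. Apply Lemma \ref{lem:types} with $b_u(i)=B_i$ on $U$ and $b_u=0$ on $U'$. We obtain $\Opt(w)\le1+2D+2Z$, so $\E[\Opt(w)]\le1+(2M+4\beta)\sigma$. This tends to $1$ as $t\to\infty$.
\end{proof}

\section{Extremal graphs (randomized constructions)}

\subsection{The Label Sampling Algorithm}

Let $\Omega$ be a finite set of labels, and let $\pi$ be a distribution on $\Omega$ with full support. A \emph{coupling} is a symmetric probability distribution on $\Omega\times\Omega$ with both marginals equal to $\pi$. For any complex matrix $P$ indexed by $\Omega$, and real vector-valued functions $Y,Y'$ on $\Omega^m$, we write
\[
P^{\otimes m}[Y,Y']=\sum_{a,a'\in\Omega^m}\ip{Y(a)}{Y'(a')}\prod_{i=1}^mP(a_i,a'_i).
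\]
We call $P$ \emph{contractive} if $|f^TPg|\le\|f\|_\pi\|g\|_\pi$ for all $f,g:\Omega\to\mathbb{C}$. The operator norm is multiplicative under tensor products. Applying this to each coordinate of $Y$ and $Y'$, and then using Cauchy--Schwarz, gives
\begin{equation}\label{eq:contr}
|P^{\otimes m}[Y,Y']|\le1\quad\text{if $P$ is contractive and $|Y|,|Y'|\le1$ everywhere.}
\end{equation}

Algorithm \ref{alg:sample} turns a list of couplings into a graph in which each vertex $u$ holds a word $a(u)\in\Omega^m$. The \emph{profile} of a pair $(u,v)$ is the distribution of $(a_i(u),a_i(v))$ for a uniformly random position $i$.

\begin{algorithm}[H]
\caption{Label Sampling}\label{alg:sample}
\KwIn{Couplings $P_0,\dots,P_L$, a tolerance $s>0$, integers $m,N,d,\Delta$}
\KwOut{A graph $G$ with words $a(u)$, and lists of ordered pairs $E_0,\dots,E_L$}
For each $a\in\Omega^m$, create $\lceil N\pi^{\otimes m}(a)\rceil$ vertices holding the word $a$\;
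\For{$l=0$ \KwTo $L$}{
Draw $dN$ independent pairs $(u,v)$, each by drawing $(a,a')$ from $P_l^{\otimes m}$ and then choosing $u$ and $v$ independently and uniformly among the vertices holding $a$ and $a'$\;
}
Mark a pair drawn in round $l$ as bad if $u=v$, or its profile is at $\ell_1$-distance more than $s$ from $P_l$, or one of its ends lies in at least $\Delta$ other drawn pairs\;
Let $E_l$ list the pairs of round $l$ that are not bad\;
\Return{the simple graph $G$ whose edges are the pairs in $E_0,\dots,E_L$}\;
\end{algorithm}

The point of the next lemma is that its degree bound depends on neither $\Omega$ nor $s$ (see Appendix \ref{app:sample} for the proof).

\begin{lemma}\label{lem:sample}
Let $P_0,\dots,P_L$ be couplings, where $L\ge0$, and let $s,\delta\in(0,1)$. For suitable parameters, with positive probability Algorithm \ref{alg:sample} returns nonempty lists $E_l$ and a graph $G$ with the following properties.
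\begin{description}
\item[(a)] The maximum degree is at most $25000(L+1)^2\delta^{-3}$.
\item[(b)] The profile of each edge is within $\ell_1$-distance $s$ of one of the $P_l$.
\item[(c)] Let $y_u,y'_u$ be any vectors of norm at most $1$, and let $Y(a),Y'(a)$ be their averages over the vertices holding $a$. Then, for every $l$,
\[
\Big|\frac{1}{|E_l|}\sum_{(u,v)\in E_l}\ip{y_u}{y'_v}-P_l^{\otimes m}[Y,Y']\Big|\le\delta .
\]
\end{description}
\end{lemma}

\subsection{Rounding with labels}

We next show how the words can be used to round vectors. Fix an integer $k\ge1$ and numbers $\alpha,\kappa\in(0,1]$. Put
\begin{equation}\label{eq:s}
s=\kappa e^{-\alpha^2k/16},
\end{equation}
and let ${\cal N}$ be a finite $s$-net of the unit ball of $\mathbb{R}^k$, contained in that ball. Suppose that a function $h_\xi:\Omega\to[-1,1]$ is given for each $\xi\in{\cal N}$.

\begin{definition}
A matrix $P$ indexed by $\Omega$ is \emph{$\kappa$-linear} if $h_\xi^TPh_{\xi'}=\kappa\ip{\xi}{\xi'}$ for all $\xi,\xi'\in{\cal N}$.
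\end{definition}

\begin{lemma}\label{lem:round}
Suppose that $G$ has maximum degree at most $\Delta$, and that its vertices hold words such that the profile of each edge is within $\ell_1$-distance $s$ of some $\kappa$-linear matrix. Then
\[
K(G)\le\frac{1+\alpha}{\kappa}+18\Delta e^{-\alpha^2k/16}.
\]
\end{lemma}
\begin{proof}
Let $y_u$ be unit vectors. Set $z_u=\Gamma y_u$, where $\Gamma$ has $k$ rows and independent Gaussian entries of mean $0$ and variance $1/k$. Then $\E\ip{z_u}{z_v}=\ip{y_u}{y_v}$ and $\E|z_u|^4\le3$. The Chernoff bound for the chi-squared distribution gives
\[
\Pr(|z_u|^2>1+\alpha)\le e^{-k(\alpha-\ln(1+\alpha))/2}\le e^{-\alpha^2k/8}.
\]
Let $z'_u=z_u$ if $|z_u|^2\le1+\alpha$, and $z'_u=0$ otherwise. By Cauchy--Schwarz,
\[
|\E\ip{z'_u}{z'_v}-\ip{y_u}{y_v}|\le\sqrt3\cdot\sqrt{2e^{-\alpha^2k/8}}\le3e^{-\alpha^2k/16}.
\]

Let $\xi_u$ be a point of ${\cal N}$ nearest to $z'_u/\sqrt{1+\alpha}$. Then $\ip{\xi_u}{\xi_v}$ is within $2s$ of $\ip{z'_u}{z'_v}/(1+\alpha)$. Choose a uniformly random position $i$, common to all vertices and independent of $\Gamma$, and set $x_u=h_{\xi_u}(a_i(u))\in[-1,1]$. On each edge, the assumption on profiles gives $|\E[x_ux_v\mid\Gamma]-\kappa\ip{\xi_u}{\xi_v}|\le s$. Adding the three errors,
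\[
\Big|\ip{y_u}{y_v}-\frac{1+\alpha}{\kappa}\E[x_ux_v]\Big|\le3e^{-\alpha^2k/16}+(1+\alpha)\Big(2s+\frac s\kappa\Big)\le9e^{-\alpha^2k/16}.
\]
Hence $\Val(w,y)\le\frac{1+\alpha}{\kappa}\Opt(w)+9e^{-\alpha^2k/16}\sum_e|w_e|$ for every $w$. Lemma \ref{lem:degree} completes the proof.
\end{proof}

\subsection{Bounded Grothendieck constant with large Lov\'asz number}

We now construct a line of $\kappa$-linear matrices that starts among couplings and reaches a matrix of the form $\bR^T\bR$. The net ${\cal N}$ is very large, so it is essential that the estimates below depend only on $\alpha$ and $k$.

\begin{lemma}\label{lem:line}
Let $k\ge1$, $0<\alpha<1$ and $\kappa=(1-\alpha)/\KR$, and let ${\cal N}$ be as above. There are $\Omega$, $\pi$, functions $h_\xi$, and real symmetric matrices $P,W$ such that the matrices $P_z=(1-z)P+zW$ satisfy the following.
\begin{description}
\item[(a)] $P_\theta$ is a $\kappa$-linear coupling for every $\theta\in[0,\alpha/(2k)]$.
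\item[(b)] $P_1=\bR^T\bR$ for a real matrix $\bR$.
\item[(c)] $P_z$ is contractive for every $z\in\mathbb{C}$ within distance $\alpha/8$ of $[0,1]$.
\end{description}
\end{lemma}
\begin{proof}
By (F1) and the separation theorem, the matrix $(\ip{\xi}{\xi'}/\KR)_{\xi,\xi'\in{\cal N}}$ is a convex combination of matrices $\omega\omega'^T$ with $\omega,\omega'\in\{\pm1\}^{\cal N}$. Let $P^*$ be the corresponding distribution on pairs $(\omega,\omega')$. By averaging, we may assume that $P^*$ is invariant under swapping $\omega$ with $\omega'$ and under negating both. Let $\pi^*$ be its marginal, let $\Omega$ be the support of $\pi^*$, and put $h_\xi(\omega)=\omega(\xi)$. Thus $P^*$ is $(1/\KR)$-linear. We regard distributions on $\Omega$ as column vectors.

Let ${\cal H}\subseteq L^2(\pi^*)$ be the span of the $h_\xi$. All functions in ${\cal H}$ are odd under negation. For $f=\sum_\xi c_\xi h_\xi$ we have
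\[
0\le f^TP^*f=\frac1{\KR}\Big|\sum_\xi c_\xi\xi\Big|^2\le\|f\|_{\pi^*}^2,
\]
where the upper bound is Cauchy--Schwarz for $P^*$. So this form has rank $r$ on ${\cal H}$, with $1\le r\le k$. Diagonalizing it gives orthonormal functions $e_1,\dots,e_r\in{\cal H}$ and numbers $\lambda_i\in(0,1]$ with
\begin{equation}\label{eq:diag}
f^TP^*g=\sum_{i=1}^r\lambda_i\ip{f}{e_i}_{\pi^*}\ip{g}{e_i}_{\pi^*}\qquad\text{for all }f,g\in{\cal H}.
\end{equation}

The $e_i$ may take very large values. We compensate by a change of density, a device familiar from Banach space theory \cite{L78}. Put
\[
\varphi(\omega)=\frac1r\sum_{i=1}^re_i(\omega)^2,\qquad \nu(\omega)=\frac{1+\varphi(\omega)}{2}\,\pi^*(\omega),\qquad \pi=(1-\alpha)\pi^*+\alpha\nu .
\]
Both $\nu$ and $\pi$ are probability distributions invariant under negation, and
\begin{equation}\label{eq:compare}
(1-\alpha/2)\pi^*\le\pi\le2\nu .
\end{equation}
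Let $\bR$ have the $r+1$ rows
\[
\bR_{0,\omega}=\pi(\omega),\qquad \bR_{i,\omega}=\sqrt{(1-\alpha)\lambda_i}\;e_i(\omega)\pi^*(\omega)\quad(1\le i\le r),
\]
and define
\[
P=(1-\alpha)P^*+\alpha\nu\nu^T,\qquad W=\bR^T\bR .
\]
Then (b) holds by definition.

For (a), note that odd functions have mean zero under $\pi^*$, $\nu$ and $\pi$. It follows that both $P$ and $W$ have row sums $\pi$ and, using (\ref{eq:diag}), that both are $\kappa$-linear. These properties pass to every $P_z$. It remains to check nonnegativity. Since $\sqrt\varphi\le(1+\varphi)/2$, Cauchy--Schwarz gives
\[
W(\omega,\omega')\ge-r\sqrt{\varphi(\omega)\varphi(\omega')}\,\pi^*(\omega)\pi^*(\omega')\ge-k\,\nu(\omega)\nu(\omega').
\]
Thus, entrywise, $P_\theta\ge((1-\theta)\alpha-\theta k)\nu\nu^T\ge0$ for $0\le\theta\le\alpha/(2k)$.

For (c), first let $f,g:\Omega\to\mathbb{C}$ have mean zero under $\pi$. By (\ref{eq:compare}), the symmetric matrix $P-\frac\alpha4\pi\pi^T$ has nonnegative entries. Its row sums are $(1-\frac\alpha4)\pi$, so Cauchy--Schwarz gives
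\[
|f^TPg|\le(1-\alpha/4)\|f\|_\pi\|g\|_\pi .
\]
Row $0$ of $\bR$ annihilates $f$ and $g$. Bessel's inequality and (\ref{eq:compare}) therefore give
\[
|f^TWg|\le|\bR f|\,|\bR g|\le(1-\alpha)\|f\|_{\pi^*}\|g\|_{\pi^*}\le(1-\alpha/2)\|f\|_\pi\|g\|_\pi .
\]
If $\theta\in[0,1]$ and $|z-\theta|\le\alpha/8$, then $P_z=P_\theta+(z-\theta)(W-P)$ satisfies
\[
|f^TP_zg|\le\Big(1-\frac\alpha4+2\cdot\frac\alpha8\Big)\|f\|_\pi\|g\|_\pi=\|f\|_\pi\|g\|_\pi .
\]
For general $f,g$, with means $f_0,g_0$, we have $f^TP_zg=f_0g_0+(f-f_0)^TP_z(g-g_0)$. One more application of Cauchy--Schwarz proves (c).
\end{proof}

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there are $c,C>0$ such that, for every sufficiently large integer $L$, some graph $G$ of maximum degree at most $L^{CL}$ satisfies
\[
K(G)\le\KR+\epsilon\qquad\text{and}\qquad\tb(G)\ge2^{cL}.
\]
\end{theorem}
\begin{proof}
Fix $\alpha\in(0,1)$ with $\frac{1+\alpha}{1-\alpha}\KR\le\KR+\epsilon/2$, and set
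\[
\kappa=\frac{1-\alpha}{\KR},\qquad k=L^2,\qquad \eta=\frac{\alpha}{2k},\qquad \delta=\Big(\frac{\eta}{4e}\Big)^L,\qquad \rho=\frac\alpha8 .
\]
Take $s$ from (\ref{eq:s}) and the matrices $P_z$ from Lemma \ref{lem:line}. Let $G$ be given by Lemma \ref{lem:sample} for the couplings $P_{\theta_l}$, where $\theta_l=\eta l/L$ and $0\le l\le L$. Its maximum degree is at most $L^{CL}$, with $C$ depending only on $\alpha$. By Lemma \ref{lem:round}, for large $L$,
\[
K(G)\le\KR+\frac\epsilon2+18L^{CL}e^{-\alpha^2L^2/16}\le\KR+\epsilon .
\]

To bound $\tb(G)$, put $b=1/(\tb(G)-1)\in(0,1]$, and take unit vectors with $\ip{y_u}{y_v}=-b$ on every edge. Let $Y(a)$ be the average of $y_u$ over the vertices holding $a$, and consider the polynomial
\[
\psi(z)=\frac12\big(P_z^{\otimes m}[Y,Y]+b\big).
\]
It has three properties.
\begin{itemize}
\item We have $|\psi(\theta_l)|\le\delta$ for all $l$, by Lemma \ref{lem:sample}(c).
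\item We have $|\psi(z)|\le1$ for $z$ within distance $\rho$ of $[0,1]$, by Lemma \ref{lem:line}(c) and (\ref{eq:contr}).
\item We have $\psi(1)\ge b/2$, by Lemma \ref{lem:line}(b) and Lemma \ref{lem:gram}(a).
\end{itemize}
For $k\ge20$ we have $\eta\le\rho/5$. The first two properties and Lemma \ref{lem:extra} then give
\[
|\psi(z)|\le(2e/\eta)^L\delta+2^{-L}=2^{1-L}\qquad\text{whenever }|z|\le\rho/5 .
\]
Apply (F4) to this disc, the open $\rho$-neighborhood of $[0,1]$, and the point $1$. We get $|\psi(1)|\le2^{\gamma(1-L)}$, where $\gamma>0$ depends only on $\alpha$. By the third property, $\tb(G)>1/b\ge2^{\gamma(L-1)-1}$, which proves the theorem with $c=\gamma/2$.
\end{proof}

Theorems \ref{thm:KRlower} and \ref{thm:main} prove (\ref{eq:limit}).

\subsection{Constructions for the vector chromatic number}

The preceding proof needs the inner products on the edges to be equal. To force a large vector chromatic number, we use a single matrix $\bR^T\bR$ that is itself a coupling. This costs a factor of order $\sqrt k$ in the rounding, which matches Theorem \ref{thm:sqrtlower} and proves (\ref{eq:sqrt}).

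\begin{theorem}\label{thm:sqrtupper}
For every sufficiently large integer $k$, some graph $G$ satisfies $\cv(G)\ge e^{k/50}$ and $K(G)\le7\sqrt k$.
\end{theorem}
\begin{proof}
Let $g,g'$ be independent and uniform on the unit sphere of $\mathbb{R}^k$, and let $\beta=\E|g_1|$. Since $\E g_1^2=1/k$ and $\E g_1^4\le3/k^2$, H\"older's inequality gives $1/(3k)\le\beta^2\le1/k$. Put $\alpha=1$ and $\kappa=\sqrt k\beta^2$, and take $s$ and ${\cal N}$ accordingly.

Let $S=\sqrt k\ip{g}{g'}$. Given $g$, this variable has mean $0$ and variance $1$. Hence $(1+S)^2/2$ is the density of a symmetric distribution on pairs of unit vectors, with uniform marginals. Let $\Omega$ be the set of open cells into which the hyperplanes $\xi^\perp$, $\xi\in{\cal N}\setminus\{0\}$, cut the sphere, and let $P$ be the induced coupling. Then $P=\bR^T\bR$, where the column of $\bR$ for a cell $\omega$ is
\[
\frac1{\sqrt2}\,\E\big[(1,k^{1/4}g)^{\otimes2}\,\mathbf{1}[g\in\omega]\big].
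\]

The function $h_\xi(g)=|\xi|\,\mathrm{sign}\ip{g}{\xi}$ is constant on cells and odd, and $\E[h_\xi(g)g]=\beta\xi$. The terms $1$ and $S^2$ of the density are even in $g$, so they do not contribute to $h_\xi^TPh_{\xi'}$. Therefore
\[
h_\xi^TPh_{\xi'}=\E[h_\xi(g)h_{\xi'}(g')S]=\kappa\ip{\xi}{\xi'},
\]
and $P$ is $\kappa$-linear.

Apply Lemma \ref{lem:sample} to this single coupling with $\delta=e^{-k/50}$. By Lemma \ref{lem:round}, $K(G)\le6\sqrt k+O(e^{3k/50-k/16})\le7\sqrt k$ for large $k$. If unit vectors satisfy $\ip{y_u}{y_v}\le-b$ on every edge, then Lemmas \ref{lem:gram}(a) and \ref{lem:sample}(c) give $0\le P^{\otimes m}[Y,Y]\le-b+\delta$. Hence $\cv(G)\ge1+1/\delta$.
\end{proof}

Our last result shows that Theorem \ref{thm:sqrtlower} has no converse. Here extrapolation leads to the matrix $\pi\pi^T$, whose representation matrix has a single row. It lets a sparse graph imitate a clique.

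\begin{theorem}\label{thm:smallcv}
For every sufficiently large multiple $L$ of $4$, some graph $G$ of maximum degree $2^{O(L)}$ satisfies $\cv(G)\le8$ and $K(G)=\Omega(L)$.
\end{theorem}
\begin{proof}
Let $M=2^{L/4}$, and let $\pi$ be uniform on the label set $\{\pm1\}\times\{1,\dots,M\}$. Write $\varsigma(\omega)$ for the first component of a label $\omega$. The matrices
\[
P_z(\omega,\omega')=\pi(\omega)\pi(\omega')\big(1+z\varsigma(\omega)\varsigma(\omega')\big)
\]
are contractive for $|z|\le1$, and are couplings for $z\in[-1,1]$. Let $\theta_0,\dots,\theta_L$ be equally spaced from $-\frac15$ to $-\frac16$, so that $\eta=\frac1{30}$. Apply Lemma \ref{lem:sample} to the $P_{\theta_l}$ with $s=\frac1{42}$ and $\delta=(\eta/(4e))^L$. The unit vectors $m^{-1/2}(\varsigma(a_i(u)))_{i\le m}$ have inner product at most $-\frac16+\frac1{42}=-\frac17$ on each edge. Hence $\cv(G)\le8$.

By (\ref{eq:ammn}), the complete graph on $\{1,\dots,M\}$ has weights $B_{ij}$, $i<j$, with $\Opt(B)=1$ and $\Sdp(B)=\Omega(L)$. Lemma \ref{lem:degree} gives $|B_{ij}|\le1$. Set $B_{ij}=0$ for $i\ge j$. Let $\tau(u)$ be the second component of $a_1(u)$, and let $c_l$ be the coefficients of Lemma \ref{lem:extra} for $\rho=1$ and $z=0$. Define weights $w$ on $G$ by
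\[
\Val(w,y)=M^2\sum_{l=0}^L\frac{c_l}{|E_l|}\sum_{(u,v)\in E_l}B_{\tau(u)\tau(v)}\ip{y_u}{y_v}.
\]

Given unit vectors $y_u$, let $Y_i(a)$ be the average of $y_u\mathbf{1}[\tau(u)=i]$ over the vertices holding $a$. Put $\bar y_i=M\sum_a\pi^{\otimes m}(a)Y_i(a)$, so that $|\bar y_i|\le1$. At $z=0$ we have $M^2P_z^{\otimes m}[Y_i,Y_j]=\ip{\bar y_i}{\bar y_j}$. Applying Lemma \ref{lem:sample}(c), (\ref{eq:contr}) and Lemma \ref{lem:extra} to each pair $(i,j)$ gives
\[
|\Val(w,y)-\Val(B,\bar y)|\le M^4\big((2e/\eta)^L\delta+2^{-L}\big)=2 .
\]
Taking the $y_u$ to be signs shows that $\Opt(w)\le3$. Taking $y_u=p_{\tau(u)}$, where $p$ is an optimal vector solution for $B$, gives $\bar y=p$ and so $\Sdp(w)\ge\Sdp(B)-2$.
\end{proof}

\section{Discussion and some open problems}

We have shown that a large Lov\'asz number forces $K(G)$ only up to the classical constant $\KR$, while a large vector chromatic number forces it to infinity. Combining Theorem \ref{thm:sqrtlower} with (\ref{eq:ammn}), every graph satisfies
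\[
c\sqrt{\log\cv(G)}\le K(G)\le C\log\tb(G).
\]
Each bound is attained up to a constant factor by some graphs with arbitrarily large $K(G)$, and each is off by an unbounded factor for others. For edge-transitive graphs, averaging a vector coloring over the automorphism group shows that $\cv=\tb$. A family of such graphs therefore satisfies a Grothendieck inequality exactly when its Lov\'asz numbers are bounded.

We do not obtain a characterization for general families, and our results show that neither of the two semidefinite parameters provides one. It would be interesting to know whether $K(G)$ is bounded above and below by increasing unbounded functions of some efficiently computable parameter.

A quantitative question also remains. In terms of the maximum degree $\Delta$, the graphs of Theorem \ref{thm:main} have $\tb(G)\ge\Delta^{c/\log\log\Delta}$, but their number of vertices $n$ is far larger than $\Delta$. We do not know whether $K(G)$ can stay bounded when $\tb(G)\ge\Delta^c$, or when $\tb(G)\ge n^c$, for a fixed $c>0$.

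\appendix

\section{Proof of Lemma \ref{lem:extra}}\label{app:extra}

\begin{proof}
Take the Lagrange coefficients $c_l=\prod_{j\ne l}(z-\theta_j)/(\theta_l-\theta_j)$. Each factor in the numerator has absolute value at most $2\rho/5\le1$. Hence
\[
\sum_l|c_l|\le\sum_{l=0}^L\frac{(L/\eta)^L}{l!\,(L-l)!}=\frac{(2L/\eta)^L}{L!}\le\Big(\frac{2e}{\eta}\Big)^L .
\]
By the residue theorem,
\[
\psi(z)-\sum_lc_l\psi(\theta_l)=\frac1{2\pi i}\oint_{|\zeta|=\rho}\frac{\psi(\zeta)}{\zeta-z}\prod_{l=0}^L\frac{z-\theta_l}{\zeta-\theta_l}\,d\zeta .
\]
On the contour, $|\zeta-z|$ and all the $|\zeta-\theta_l|$ are at least $4\rho/5$. So the right side has absolute value at most $\frac54\cdot2^{-L-1}\le2^{-L}$.
\end{proof}

\section{Proof of Lemma \ref{lem:types}}\label{app:types}

\begin{proof}
The variable $D_u(\tau)$ has mean $1$ and variance at most $M\sum_vA(u,v)^2$. By Cauchy--Schwarz,
\[
(\E D)^2\le\sum_u\pi_u\sum_{\tau\in{\cal T}}\mathrm{Var}(D_u(\tau))\le M^2\sigma^2 .
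\]

For the second claim, note that the class of functions $f$ does not depend on the types, and that the summand for $u$ depends only on $\tau_u$. Apply symmetrization, and then contraction conditionally on the types, as stated in (F3). With $\zeta(u)=\varepsilon_ub_u(\tau_u)$, this gives
\[
\E Z\le2\E\sup_f\sum_u\pi_u\varepsilon_u|\ip{b_u(\tau_u)}{Af(u)}|\le2\E\sup_f\ip{\zeta}{Af}_\pi=2\E\|A\zeta\|_\pi ,
\]
where the last step uses that $A$ is self-adjoint. The vectors $\zeta(v)$ are independent and have mean zero. Therefore
\[
\E\|A\zeta\|_\pi^2=\sum_{u,v}\pi_uA(u,v)^2\,\E|\zeta(v)|^2\le\beta^2\sigma^2 ,
\]
and the claim follows from Cauchy--Schwarz.
\end{proof}

\section{Proof of Lemma \ref{lem:sample}}\label{app:sample}

\begin{proof}
Set
\[
q=\frac{\delta}{48(L+1)},\qquad d=\Big\lceil\frac{128}{\delta^2}\Big\rceil,\qquad \Delta=\Big\lceil\frac{4d(L+1)}{q}\Big\rceil\le\frac{25000(L+1)^2}{\delta^3}.
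\]
Properties (a) and (b) hold by the definition of bad pairs. By the law of large numbers, we can choose $m$ so that, for each $l$, the profile of a pair drawn from $P_l^{\otimes m}$ is farther than $s$ from $P_l$ with probability at most $q$. We then take $N$ so large that $|V|\le2N$ and each word is held by at least $1/q$ vertices.

Let $Q_l$ be the distribution of a pair drawn in round $l$. Such a pair is a loop with probability at most $q$. Each of its ends equals any given vertex with probability at most $1/N$. Hence, conditionally on one drawn pair, each of its ends lies in at most $2d(L+1)$ other pairs in expectation. By Markov's inequality, the degree condition fails for this pair with probability at most $4d(L+1)/\Delta\le q$. So each pair is bad with probability at most $3q$. The fractions of bad pairs in the $L+1$ rounds therefore have expected sum at most $\delta/16$. With probability at least $3/4$, each of these fractions is at most $\delta/4$, and in particular each $E_l$ is nonempty.

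Let $\widehat Q_l$ be the empirical distribution of all $dN$ pairs of round $l$. For fixed $x,x'\in\{\pm1\}^V$, Hoeffding's inequality gives
\[
\Pr\big(|x^T(\widehat Q_l-Q_l)x'|>\delta/4\big)\le2e^{-dN\delta^2/32}\le2e^{-4N}.
\]
There are at most $(L+1)16^N$ choices of $l,x,x'$. For large $N$, with probability at least $3/4$ none of these events occurs. In that case (F1) shows that, for all vectors $y_u,y'_v$ of norm at most $1$, the expectations of $\ip{y_u}{y'_v}$ under $\widehat Q_l$ and under $Q_l$ differ by at most $\delta/2$.

Both favorable events hold together with probability at least $1/2$. Discarding a fraction at most $\delta/4$ of the pairs changes an average of numbers in $[-1,1]$ by at most $\delta/2$. Finally, the two ends of a pair are independent given their words, so the expectation of $\ip{y_u}{y'_v}$ under $Q_l$ equals $P_l^{\otimes m}[Y,Y']$. This proves (c).
\end{proof}

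\end{document}
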